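\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\hdone}{\mathcal{H}^1}
\newcommand{\restr}{{\mbox{\LARGE$\llcorner$}}}
\newcommand{\weakstarto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\flux}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Energy scaling of 2D transport networks via route lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the energy scaling laws for urban planning and branched transport
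between two parallel segments, as stated by Brancolini, Rossmanith, and Wirth.
Both lower bounds follow from one inequality without model parameters,
which is proved by sorting the particles that pass through a single edge.
Both upper bounds follow from one family of trees.
All constants are explicit, and for branched transport the two bounds agree to leading order.

\bigskip\noindent\textbf{Keywords:}\enspace
energy scaling laws, optimal networks, branched transport, urban planning, flow decomposition
\end{abstract}

\section{Introduction}
In a transport network with economies of scale, particles save cost by sharing edges,
but they have to make detours in order to meet.
An energy scaling law measures the outcome of this competition when the savings are small.

\subsection{Energy scaling laws and their proofs}
We are concerned with the scaling law \cite[Thm.\,2.2.1]{BrRoWi18}, of which we know two proofs.

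The first is due to Brancolini and Wirth \cite{BrWi17}, who also treat higher dimensions,
and follows a scheme of Kohn and M\"uller \cite{KoMu94}.
For the lower bound one selects a generic cross-section, extracts information on the pipes crossing it,
and estimates by convex duality the cost of reaching those pipes.
The upper bound is a hierarchical construction.
Each step is carried out separately for the two models in a Lagrangian formulation,
which is linked to mass fluxes by an equivalence theorem \cite{BrWi16}.

The second proof, by Brancolini, Rossmanith, and Wirth \cite{BrRoWi18}, concerns the lower bound.
Fluxes are identified with rotated gradients of $\mathrm{BV}$ functions,
the network cost is bounded below by a functional of Mumford--Shah type,
and that functional is lifted to a convex problem in three dimensions.
One then constructs a dual vector field and checks a family of nonlocal constraints.

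The proof below covers the lower and the upper bounds and works directly on the finite graphs that define the cost.
It needs no cross-sections, duality, or reformulation of the models, and it uses no result of the above articles.

\subsection{Urban planning and branched transport}
In both models, moving a mass $w$ along an edge costs an amount $\tau(w)$ per unit length.
Branched transport \cite{MaSoMo03,Xia03} takes $\tau(w)=w^{1-\varepsilon}$.
Urban planning \cite{BrBu05} corresponds to $\tau(w)=\min\{aw,w+\varepsilon\}$ (see \cite{BrWi16}):
either every particle pays the rate $a>1$, or a fee $\varepsilon$ is paid that lowers the rate to $1$.

\subsection{The geometric setting}
Source and sink have unit density on two opposite sides of a rectangle of width $\ell>0$ and height $1$,
\begin{equation*}
\mu_0=\hdone\restr([0,\ell]\times\{0\})\,,\qquad
\mu_1=\hdone\restr([0,\ell]\times\{1\})\,.
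\end{equation*}
For $\varepsilon=0$ it is optimal to move all mass vertically, at cost $\ell$.
The scaling law says by how much the minimum cost exceeds $\ell$ for small $\varepsilon>0$.

\subsection{The connection to route lengths}
Consider the particles that pass through a given point.
At most mass $m$ of them can have started within horizontal distance $m/2$ of that point.
So if we queue them by this distance, the particle with mass $m$ ahead of it
has a route of length at least $\sqrt{1+m^2/4}$.
Now let every particle spread its mass evenly along its own route.
An edge carrying the flow $w$ then receives at most
\begin{equation}\label{eqn:sigma}
\sigma(w)=\int_0^w\frac{\de m}{\sqrt{1+m^2/4}}=2\arsinh\frac w2
\end{equation}
per unit length, while the whole network receives $\ell$.
Hence every network still costs at least $\ell$ if $\tau(w)=w$ is replaced by the smaller function $\sigma$.
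The lower bound for either model follows by fitting a multiple of $\sigma$ under $\tau$.

We have not found this inequality in the literature, but its ingredients have precedents.
The decomposition of a flow into routes is classical \cite{FoFu62}.
That nearly straight paths with well-separated endpoints cannot overlap much
underlies lower bounds for Euclidean Steiner spanners \cite{LeSo19,BhTo22},
and flows are compared with route lengths in the irrigation estimates of \cite[\S\,2.3]{BrPaSu20}.
The dual field of \cite{BrRoWi18} can also be read as a price for each particle
that decreases with the horizontal distance from its starting point.
The trees in our upper bound are not new.
They are a version of those in \cite{BrWi17} and resemble the shallow-light trees of \cite{So15}.
We only shorten their analysis, using H\"older's inequality to let one computation serve both models.

Section\,\ref{sec:models} fixes the definitions and states the theorem, which is proved in Section\,\ref{sec:proof}.
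Section\,\ref{sec:discussion} comments on the scope of the argument.

\section{Network costs and their scaling}\label{sec:models}
We use the formulation of \cite[\S\,2]{BrRoWi18}, which goes back to Xia \cite{Xia03}.
Weak-$*$ convergence $\weakstarto$ of measures on $\R^2$ is tested with compactly supported continuous functions.
All sequences that we construct are supported in a fixed compact set,
so the results also hold if one tests with all bounded continuous functions.

\subsection{Flux-based formulation of both models}
\begin{definition}[Transport path and its cost]
A \emph{transport path} $G$ is a finite directed graph in $\R^2$ whose edges $e$ are segments
with length $l(e)$, unit direction $\hat e$, and weight $w(e)\geq0$.
Its flux and its cost for a function $\tau:[0,\infty)\to[0,\infty)$ are
\begin{equation*}
\flux_G=\sum_ew(e)\,\hat e\,\hdone\restr e\,,\qquad J^\tau(G)=\sum_e\tau(w(e))\,l(e)\,.
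\end{equation*}
It is a transport path \emph{between} two finitely supported non-negative measures $\mu_+$ and $\mu_-$
if $\dv\flux_G=\mu_+-\mu_-$.
This is Kirchhoff's law: at every point $x$, outflow minus inflow equals $\mu_+(\{x\})-\mu_-(\{x\})$.
\end{definition}

\begin{definition}[Mass flux and its cost]
An \emph{approximating graph sequence} is a sequence of transport paths $G_k$ between measures $\mu_+^k$ and $\mu_-^k$
such that $\mu_+^k\weakstarto\mu_0$, $\mu_-^k\weakstarto\mu_1$, and $\flux_{G_k}\weakstarto\flux$ for some vector measure $\flux$.
Such an $\flux$ is a \emph{mass flux between $\mu_0$ and $\mu_1$}.
Its cost is the infimum of $\liminf_kJ^\tau(G_k)$ over all approximating graph sequences with limit $\flux$.
\end{definition}

The least cost of a mass flux between $\mu_0$ and $\mu_1$ is therefore
\begin{equation*}
\J^\tau=\inf\Big\{\liminf_{k\to\infty}J^\tau(G_k)\ :\ (G_k)\text{ is an approximating graph sequence}\Big\}\,.
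\end{equation*}
We denote it by $\E^{\varepsilon,a}$ for $\tau(w)=\min\{aw,w+\varepsilon\}$ and by $\M^\varepsilon$ for $\tau(w)=w^{1-\varepsilon}$.
Optimal fluxes are known to exist, but we will not need this.

\subsection{Energy scaling between two parallel segments}
\begin{theorem}[Energy scaling]\label{thm:scaling}
Let $\ell>0$ and $a>1$. Then $\E^{0,a}=\M^0=\ell$, and for $0<\varepsilon<\min\{e^{-12},\ell^3\}$ we have
\begin{equation*}
\begin{array}{rcl}
\frac14\,\ell\min\{a-1,\varepsilon^{\frac23}\}\;\leq&\E^{\varepsilon,a}-\ell&\leq\;22\,\ell\min\{a-1,\varepsilon^{\frac23}\}\,,\\[1ex]
\frac14\,\ell\,\varepsilon|\log\varepsilon|\;\leq&\M^\varepsilon-\ell&\leq\;2\,\ell\,\varepsilon|\log\varepsilon|\,.
\end{array}
\end{equation*}
\end{theorem}

This gives \cite[Thm.\,2.2.1]{BrRoWi18} with $C_1=\frac14$, $C_2=22$, and $\varepsilon_0=e^{-12}$.

\section{Optimal network costs via route lengths}\label{sec:proof}
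We prove one lower and one upper estimate, neither of which involves $\varepsilon$ or $a$.
The two models only enter in Section\,\ref{sec:conclusion}.

\subsection{Decomposition of fluxes into routes}
A \emph{route} in $G$ is a directed path without repeated vertices; a single point also counts as a route.
We recall the following standard fact with its proof.

\begin{lemma}[Flow decomposition]\label{thm:routes}
For a transport path $G$ between $\mu_+$ and $\mu_-$ there are finitely many routes $\gamma_i$,
leading from $p_i$ to $q_i$, and masses $m_i>0$ such that
\begin{equation*}
\sum_im_i\delta_{p_i}=\mu_+\,,\qquad\sum_im_i\delta_{q_i}=\mu_-\,,\qquad
\sum_{i\,:\,e\in\gamma_i}m_i\leq w(e)\quad\text{for every edge }e\,.
\end{equation*}
\end{lemma}
\begin{proof}
Subtract constant flows along directed cycles until every cycle has an edge of weight zero.
Then start at an atom of $\mu_+$ and follow edges of positive weight.
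By Kirchhoff's law one can continue until an atom of $\mu_-$ is reached.
Subtract the largest possible common mass from the edges of this route and from the two atoms.
This preserves Kirchhoff's law and exhausts an edge or an atom,
so after finitely many repetitions $\mu_+$, and with it $\mu_-$, is used up.
\end{proof}

\subsection{Lower bound for a parameter-free cost}
\begin{lemma}[Route length inequality]\label{thm:lower}
The function $\sigma$ from \eqref{eqn:sigma} satisfies $\J^\sigma\geq\ell$.
\end{lemma}
\begin{proof}
Let $(G_k)$ be an approximating graph sequence and $0<\eta<\frac13$.

\emph{Selecting the routes.}
Consider the compact sets
\begin{equation*}
S=[-\eta,\ell+\eta]\times[-\eta,\eta]\quad\subset\quad T=\{x\in\R^2\ :\ x_2\leq1-\eta,\ \dist(x,S)\leq\ell+2\}\,.
\end{equation*}
For all large $k$, weak-$*$ convergence gives $\mu_+^k(S)\geq\ell-\eta$, $\mu_-^k(T)\leq\eta$, and
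\begin{equation}\label{eqn:density}
\mu_+^k(S\cap(I\times\R))\leq\mu_0(I\times\R)+\eta\qquad\text{for all intervals }I\,.
\end{equation}
(For \eqref{eqn:density}, cut $S$ into finitely many closed vertical strips $Q$ of width at most $\eta/3$
and use $\limsup_k\mu_+^k(Q)\leq\mu_0(Q)$ for each of them.)
Decompose $G_k$ by Lemma\,\ref{thm:routes} and keep only the routes that start in $S$ and end outside $T$.
Their total mass is at least $\ell-2\eta$, and their lengths $L_i$ are positive.

\emph{Sorting at one edge.}
Fix an edge $e$ and a point $x\in e$.
Number the kept routes using $e$ as $\gamma_1,\ldots,\gamma_n$
so that the horizontal distances $d_j$ of their starting points from $x$ are nondecreasing.
Put $M_j=m_1+\ldots+m_j$ and $M_0=0$.
By \eqref{eqn:density} with $I=[x_1-d_j,x_1+d_j]$,
\begin{equation*}
M_j\leq\min\{2d_j,\ell\}+\eta\,.
\end{equation*}
If $\gamma_j$ ends above height $1-\eta$, it travels at least $1-2\eta$ vertically and at least $d_j$ horizontally.
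The triangle inequality then yields
\begin{equation*}
L_j\geq\sqrt{(1-2\eta)^2+d_j^2}\geq\sqrt{1+M_j^2/4}-3\eta\,.
\end{equation*}
Otherwise $L_j\geq\ell+2\geq1+M_j/2$ by the definition of $T$.
In both cases $L_j\geq(1-3\eta)/\sigma'(M_j)$.
Since $\sigma'$ is positive and decreasing and $M_n\leq w(e)$, we obtain
\begin{equation*}
(1-3\eta)\sum_{j=1}^n\frac{m_j}{L_j}\leq\sum_{j=1}^n(M_j-M_{j-1})\,\sigma'(M_j)\leq\sigma(M_n)\leq\sigma(w(e))\,.
\end{equation*}

\emph{Summing over the edges.}
Multiply by $l(e)$ and add up. With $i$ ranging over all kept routes,
\begin{equation*}
J^\sigma(G_k)\geq(1-3\eta)\sum_i\frac{m_i}{L_i}\sum_{e\in\gamma_i}l(e)=(1-3\eta)\sum_im_i\geq(1-3\eta)(\ell-2\eta)\,.
\end{equation*}
Now let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Upper bound by dyadic trees}
\begin{lemma}[Short networks with small detours]\label{thm:upper}
For $0<h\leq\min\{1,\ell\}$ there is an approximating graph sequence all of whose graphs satisfy
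\begin{equation*}
\sum_ew(e)\,l(e)\leq\ell(1+2h^2)\,,\qquad\sum_el(e)\leq\frac{20\ell}h\,.
\end{equation*}
\end{lemma}
\begin{proof}
Let $N=\lceil\ell/h\rceil\leq2\ell/h$, and let $K\geq1$ be the integer with $1/h<2^K\leq2/h$.
For each $j\geq0$ divide $[0,\ell]$ into $2^jN$ equal intervals, called $j$-intervals.
Their length is $w_j=2^{-j}\ell/N\leq2^{-j}h$.

For $j=0,\ldots,K$ place a vertex at height $y_j$ over the midpoint of each $j$-interval,
where $y_j=\frac12\,3^{-j}$ for $j<K$ and $y_K=0$.
For $j=1,\ldots,K$ draw an edge of weight $w_j$ from the vertex of each $j$-interval
to that of the $(j-1)$-interval containing it.
This edge has width $w_j/2$ and height $t_j=y_{j-1}-y_j\in[3^{-j},\frac32\,3^{-j}]$, so its length is
\begin{equation*}
l_j=\sqrt{t_j^2+w_j^2/4}\leq t_j+\frac{w_j^2}{8t_j}\leq t_j+\frac{h^2}8\Big(\frac34\Big)^j\,.
\end{equation*}
For $k>K$ let $\mu_+^k$ have an atom of mass $w_k$ at the midpoint of each $k$-interval on the line $x_2=0$.
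Within each $K$-interval, lead these atoms to its midpoint along two horizontal chains of edges, one from either side.
The horizontal edges have total length at most $\ell$ and weights at most $w_K/2\leq h^2/2$.
Finally, add the mirror image of the whole graph in the line $x_2=\frac12$, with reversed orientation.

The result is a transport path $G_k$ between $\mu_+^k\weakstarto\mu_0$ and its mirror image $\mu_-^k\weakstarto\mu_1$.
Using $\sum_jt_j=\frac12$, $\sum_j2^jt_j\leq3$, and $\sum_j(\frac34)^j\leq3$, we find
\begin{align*}
\sum_ew(e)\,l(e)&\leq\ell h^2+2\ell\sum_{j=1}^Kl_j\leq\ell h^2+2\ell\big(\tfrac12+\tfrac38h^2\big)\leq\ell(1+2h^2)\,,\\
\sum_el(e)&\leq2\ell+2N\sum_{j=1}^K2^jl_j\leq2\ell+2N\big(3+\tfrac38\,2^Kh^2\big)\leq2\ell+8N\leq\frac{20\ell}h\,.
\end{align*}
The first line also bounds the total variation of $\flux_{G_k}$, so a subsequence of the fluxes converges weakly-$*$.
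\end{proof}

\subsection{Energy scaling by comparison of costs}\label{sec:conclusion}
\begin{proof}[Proof of Theorem\,\ref{thm:scaling}]
By Lemma\,\ref{thm:lower}, for every $\beta>0$,
\begin{equation}\label{eqn:comparison}
\tau\geq\beta\sigma\qquad\text{implies}\qquad\J^\tau\geq\beta\ell\,.
\end{equation}
The graphs made of $k$ equally spaced vertical edges of weight $\ell/k$ show $\E^{\varepsilon,a}\leq a\ell$
and $\E^{0,a}=\M^0\leq\ell$. The last inequality is an equality because $w\geq\sigma(w)$.

\emph{Urban planning.}
Let $h=\varepsilon^{1/3}\leq\min\{1,\ell\}$ and $\beta=\min\{a,\sqrt{1+h^2}\}$.
We have $\beta\sigma'(m)\leq\beta$ for all $m$ and $\beta\sigma'(m)\leq1$ for $m\geq2h$. Integrating,
\begin{equation*}
\beta\sigma(w)\leq aw\qquad\text{and}\qquad\beta\sigma(w)\leq w+2h(\beta-1)\leq w+h^3=w+\varepsilon\,.
\end{equation*}
Thus \eqref{eqn:comparison} and Lemma\,\ref{thm:upper} give
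\begin{equation*}
\ell\min\big\{a,\sqrt{1+h^2}\big\}\leq\E^{\varepsilon,a}\leq\ell(1+2h^2)+\varepsilon\,\frac{20\ell}h=\ell(1+22h^2)\,.
\end{equation*}
Together with $\E^{\varepsilon,a}\leq a\ell$ and $\sqrt{1+h^2}\geq1+h^2/4$, this is the first scaling law.

\emph{Branched transport.}
The inequality $1+\varepsilon y\geq y^\varepsilon$ with $y=m^2/(4\varepsilon)$
shows $\sigma'(m)\leq(4\varepsilon)^{\varepsilon/2}m^{-\varepsilon}$. Integrating,
\begin{equation*}
w^{1-\varepsilon}\geq(1-\varepsilon)(4\varepsilon)^{-\varepsilon/2}\sigma(w)\geq e^{-3\varepsilon}\varepsilon^{-\varepsilon/2}\sigma(w)\,.
\end{equation*}
For the graphs of Lemma\,\ref{thm:upper} with $h=\varepsilon^{1/2}\leq\min\{1,\ell\}$, H\"older's inequality gives
\begin{equation*}
\sum_ew(e)^{1-\varepsilon}l(e)\leq\Big(\sum_ew(e)\,l(e)\Big)^{1-\varepsilon}\Big(\sum_el(e)\Big)^{\varepsilon}
\leq\ell\,(1+2\varepsilon)\,20^\varepsilon\varepsilon^{-\varepsilon/2}\,.
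\end{equation*}
Write $z=\varepsilon|\log\varepsilon|\leq1$. By \eqref{eqn:comparison} and $\log20<3$ we arrive at
\begin{equation}\label{eqn:sharp}
\ell\exp\big(\tfrac z2-3\varepsilon\big)\leq\M^\varepsilon\leq\ell\exp\big(\tfrac z2+5\varepsilon\big)\,.
\end{equation}
Since $\varepsilon\leq z/12$, it follows that $1+z/4\leq\M^\varepsilon/\ell\leq\exp z\leq1+2z$, the second scaling law.
\end{proof}

\section{Discussion}\label{sec:discussion}
For branched transport the argument yields more than the scaling.
The derivation of \eqref{eqn:sharp} only requires $\varepsilon\leq\min\{\frac12,\ell^2\}$, and uniformly in this range
\begin{equation*}
\M^\varepsilon=\ell\big(1+\tfrac12\varepsilon|\log\varepsilon|+O(\varepsilon)\big)\,.
\end{equation*}
The coefficient $\frac12$, which already appears in the lower bound proof of \cite{BrRoWi18}, is therefore sharp.
Note also that \eqref{eqn:comparison} applies to any cost $\tau$, with no assumption of concavity or monotonicity.

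The two earlier approaches have uses beyond Theorem\,\ref{thm:scaling} that the present one does not replace.
The method of \cite{BrWi17} also determines the scaling in higher dimensions,
where the urban planning cost depends on $a$ in a more delicate way.
The relation to image inpainting found in \cite{BrRoWi18}, which we have bypassed rather than reproved,
leads to numerical methods and is developed further in \cite{DiWi20}.

\end{document}
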